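# Integrating Lie-graph algebras inside their symmetric algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the integration theorem of Campos and Vallette for complete Lie-graph algebras. The symmetric algebra of a Lie-graph algebra carries an associative product, given by adding edges in all possible ways. The graph exponential, the group law and the gauge action are the projections of the usual exponential, product and gauge action of this associative algebra.

## Introduction

**Gauge groups of Lie-graph algebras.** A Lie-graph algebra has one operation for each connected directed simple graph. Campos and Vallette [CV25] found this structure on the deformation complexes of gebras over properads, and they expressed its gauge group by sums over graphs. The purpose of this note is to prove their theorems, in the same generality, by a much shorter route.

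**Context and earlier work.** The only previous proof known to us is the one of [CV25], see also the survey [Val25]. It obtains the associativity of the group law by counting automorphisms of marked graphs. A second count gives a differential equation for the graph exponential, and the isomorphism then follows from the theory of real Lie groups, applied to truncations of a free algebra. The gauge action requires another differential equation and two injectivity statements for operads extended by an internal differential.

The method used here comes from pre-Lie algebras, whose integration is treated in [AG80, DSV16]. Oudom and Guin [OG08] defined an associative product on the symmetric algebra of a pre-Lie algebra. Chapoton and Patras [CP13] recovered the Magnus expansion by comparing the two exponentials of that algebra. The closest work is that of Foissy [Foi17]. He studies such products for algebras over other operads, including operads of graphs without oriented cycles, and he obtains monoids by projecting products of exponentials. On the dual side lies Manchon's Hopf algebra of cycle-free graphs [Man10]. The product used below belongs to this family, and we do not claim its construction as new. Our contribution is to derive the theorems of [CV25] from it.

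**Statements and method.** The graph exponential $\exp$, the product $\circledcirc$ and the bowtie element $\bowtie$ are recalled in Section 2.

**Theorem 2.5** (Campos–Vallette). *In a complete Lie-graph algebra $\mathfrak g$, the product $\circledcirc$ is a group law, and the graph exponential is an isomorphism of complete groups*
$$\exp\colon(F_1\mathfrak g_0,\mathrm{BCH},0)\xrightarrow{\ \cong\ }(\mathbf 1+F_1\mathfrak g_0,\circledcirc,\mathbf 1).$$

**Theorem 2.6** (Campos–Vallette). *In a complete dg Lie-graph algebra, the gauge action is*
$$\lambda.\bar\alpha=\exp(\lambda)\overset{\bar\alpha}{\bowtie}\exp(-\lambda)-\big(\exp(\lambda);d\exp(\lambda)\big)\circledcirc\exp(-\lambda).$$
*In the differential extension, it reads $\lambda.\alpha=\exp(\lambda)\overset{\alpha}{\bowtie}\exp(-\lambda)$.*

The proof rests on two facts. The product on the symmetric algebra is associative because both bracketings sum over the same sets of edges (Proposition 1.5). Its exponential is the commutative exponential of the graph exponential, because a graph is the union of its components (Lemma 2.4). We take only definitions from [CV25]. The one result quoted without proof is the Baker–Campbell–Hausdorff theorem, which is already needed to state Theorem 2.5.

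**Applications.** Appendix A, which the main proofs do not use, recovers the formula of [CV25] for inverses. It also gives a closed formula for the graph logarithm, as asked for in [CV25, Section 2.2].

**Conventions.** The ground field $\Bbbk$ has characteristic $0$, and differentials have degree $-1$. We write $[n]=\{1,\dots,n\}$. For a finite set $I$, the symbol $x_I$ denotes an elementary tensor of homogeneous elements indexed by $I$, or the corresponding monomial. Tensors are reordered by the Koszul rule, and the resulting signs are left implicit.

## 1. The symmetric algebra of a Lie-graph algebra

We first recall the definition of a Lie-graph algebra, and we then embed any such algebra into an associative one.

### 1.1. Lie-graph algebras

**Definition 1.1** (Graph). A *graph* on a finite set $I$ is a subset of $I\times I$, whose elements $(j,i)$ are viewed as edges $j\to i$, with no directed cycle. Edges point downwards. A graph is *connected* if $I$ is non-empty and the underlying unoriented graph is connected.

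The connected graphs are the directed simple graphs of [CV25].

**Definition 1.2** (Lie-graph algebra). A *Lie-graph algebra* is a graded vector space $\mathfrak g$ with a degree $0$ operation $G\colon\mathfrak g^{\otimes I}\to\mathfrak g$ for each connected graph $G$ on $I$. These operations are compatible with bijections of vertex sets, the one-vertex graph acts as the identity, and the following substitution rule holds.

Let $K$ be a graph on $I$ with connected components $K_b$ on $I_b$, for $b\in B$, and let $H$ be a connected graph on $B$. Then
$$H\Big(\big(K_b(x_{I_b})\big)_{b\in B}\Big)=\sum_{\overline R=H}(K\cup R)(x_I),\tag{1}$$
where the sum runs over the subsets $R\subset I\times I$ whose image $\overline R$ in $B\times B$ is $H$.

In words, each edge $b\to c$ of $H$ is replaced by a non-empty set of edges from $I_b$ to $I_c$. This is the composition of the operad $\mathrm{Lie\text{-}gra}$ of [CV25, Section 1.2], performed at all the vertices at once.

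A *complete dg* Lie-graph algebra also has a degreewise complete filtration $\mathfrak g=F_0\mathfrak g\supset F_1\mathfrak g\supset\cdots$ with $G(F_{n_1}\mathfrak g,\dots,F_{n_r}\mathfrak g)\subset F_{n_1+\dots+n_r}\mathfrak g$, and a filtration-preserving differential $d$ which is a derivation of every operation. We fix such an algebra $\mathfrak g$, possibly with $d=0$.

We write $x\star y$ for the value of the two-vertex connected graph with $x$ below $y$, and we set $[x,y]=x\star y-(-1)^{|x||y|}y\star x$.

### 1.2. The associative product

Let $S(\mathfrak g)$ be the graded symmetric algebra, with unit $\mathbf 1$ and product written by juxtaposition. We extend $d$ to it as a derivation. For an arbitrary graph $G$ on $I$, we define $G(x_I)\in S(\mathfrak g)$ as the product of the values of the connected components of $G$.

Rule (1) then holds for every graph $H$, connected or not. Indeed, the components of $K\cup R$ correspond to those of $H$, so it suffices to multiply the rules for the components of $H$.

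**Definition 1.3** ($*$-product). For monomials indexed by disjoint sets $I$ and $J$, we set
$$x_I*y_J:=\sum_{R\subset J\times I}R(x_I,y_J),$$
where $R$ is viewed as a graph on $I\sqcup J$.

The sum is graded symmetric in the $x_i$ and in the $y_j$, so it defines a bilinear product on $S(\mathfrak g)$, with unit $\mathbf 1$. For $x,y\in\mathfrak g$, we have $x*y=xy+x\star y$.

**Lemma 1.4.** *For any graphs $K$ on $I$ and $L$ on $J$,*
$$K(x_I)*L(y_J)=\sum_{R\subset J\times I}(K\cup L\cup R)(x_I,y_J).$$

*Proof.* The elements $K(x_I)$ and $L(y_J)$ are monomials, whose factors are indexed by the sets $B$ and $C$ of components of $K$ and $L$. So the left-hand side is the sum of all the graphs $H\subset C\times B$, evaluated on these factors. By (1), the term indexed by $H$ is the part of the right-hand side where $\overline R=H$. Summing over $H$ gives each $R$ once. $\square$

Let $F_nS(\mathfrak g)$ be the span of the monomials $x_1\cdots x_r$ with $x_i\in F_{n_i}\mathfrak g$ and $n_1+\dots+n_r\geqslant n$. Both products and $d$ respect this filtration, so they extend to the degreewise completion $A$ of $S(\mathfrak g)$. Since $\mathfrak g$ is complete, the projection onto monomials of length at most $1$ extends to a continuous map
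$$\pi\colon A\to\Bbbk\mathbf 1\oplus\mathfrak g .$$
It is left inverse to the natural map $\Bbbk\mathbf 1\oplus\mathfrak g\to A$, which is therefore an inclusion. Applied to a sum over graphs, $\pi$ deletes the graphs with two or more components.

We denote by $\mathrm{Gra}(I_1,\dots,I_k)$ the set of graphs on $I_1\sqcup\dots\sqcup I_k$ in which every edge goes from some $I_t$ to some $I_s$ with $s<t$.

**Proposition 1.5.** *The triple $(A,*,d)$ is a complete dg associative algebra, whose commutator restricts to the bracket of $\mathfrak g$. Products of monomials are given by*
$$x_{I_1}*\dots*x_{I_k}=\sum_{G\in\mathrm{Gra}(I_1,\dots,I_k)}G(x_{I_1},\dots,x_{I_k}).\tag{2}$$

*Proof.* For $1\leqslant m<k$, a graph in $\mathrm{Gra}(I_1,\dots,I_k)$ consists of a graph in $\mathrm{Gra}(I_1,\dots,I_m)$, a graph in $\mathrm{Gra}(I_{m+1},\dots,I_k)$, and an arbitrary set of edges from the second to the first. By Lemma 1.4 and induction on $k$, formula (2) therefore holds for every bracketing of its left-hand side. In particular, $*$ is associative.

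The map $d$ is a derivation of $*$ because it is a derivation of each operation $x_I\mapsto G(x_I)$. Finally, the term $xy$ of $x*y=xy+x\star y$ cancels in the graded commutator. $\square$

## 2. Integration theory

In this section, we recognise each formula of [CV25] as the image under $\pi$ of a formula in $A$.

### 2.1. Sums over leveled graphs

A *$k$-leveled graph* is a connected graph whose vertices are distributed over $k$ ordered, possibly empty, levels, so that each edge goes to a strictly lower level. Such graphs are taken up to level-preserving isomorphism, and $\mathrm{Aut}(G)$ is the group of level-preserving automorphisms.

**Definition 2.1** ($\circledcirc$-product and bowtie element). Let $a=\mathbf 1+x$ and $b=\mathbf 1+y$ with $x,y\in F_1\mathfrak g_0$, and let $u\in\mathfrak g$. We set
$$a\circledcirc b:=\mathbf 1+\sum_{G}\frac{G(x,y)}{|\mathrm{Aut}(G)|},\qquad a\overset{u}{\bowtie}b:=\sum_{G}\frac{G(x,u,y)}{|\mathrm{Aut}(G)|}.$$
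The first sum runs over the $2$-leveled graphs. The second runs over the $3$-leveled graphs with exactly one middle vertex, which is labelled by $u$. In both, bottom vertices are labelled by $x$ and top vertices by $y$.

The element $(a;u)\circledcirc b\in\mathfrak g$ is obtained from the first sum by replacing exactly one bottom label by $u$, in all possible ways. The element $a\circledcirc(b;u)$ is defined likewise with the top labels.

We denote the exponential for the commutative product of $A$ by
$$E(\mathbf 1+x):=\sum_{n\geqslant0}\frac{x^n}{n!},\qquad\text{so that}\qquad\pi\big(E(a)\big)=a.$$

**Lemma 2.2.** *With this notation,*
$$\begin{aligned}
a\circledcirc b&=\pi\big(E(a)*E(b)\big),& a\overset{u}{\bowtie}b&=\pi\big(E(a)*u*E(b)\big),\\
(a;u)\circledcirc b&=\pi\big((uE(a))*E(b)\big),\qquad& a\circledcirc(b;u)&=\pi\big(E(a)*(uE(b))\big).
\end{aligned}$$

*Proof.* By (2),
$$\pi\big(E(a)*E(b)\big)=\mathbf 1+\sum_{p,q\geqslant 0}\frac1{p!\,q!}\sum_{\substack{G\in\mathrm{Gra}([p],[q])\\ \text{connected}}}G(x,y).$$
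The orbits of $\mathbb S_p\times\mathbb S_q$ on the inner index set are the $2$-leveled graphs with $p$ bottom and $q$ top vertices. The orbit of $G$ has $p!\,q!/|\mathrm{Aut}(G)|$ elements, which proves the first formula. The same argument with $\mathrm{Gra}([p],[1],[q])$ proves the second.

Replacing one factor of $x^p/p!$ by $u$ in all possible ways gives $ux^{p-1}/(p-1)!$, and so turns $E(a)$ into $uE(a)$. The first orbit count thus gives the third formula, and symmetrically the fourth. $\square$

### 2.2. The graph exponential

Let $G$ be an isomorphism class of connected graphs with $|G|=n$ vertices. A *total levelisation* of $G$ is an $n$-leveled graph with one vertex per level and with underlying graph $G$. Naming each vertex after its level, we see that their number $\ell_G$ is the number of elements of $\mathrm{Gra}(\{1\},\dots,\{n\})$ isomorphic to $G$.

**Definition 2.3** (Graph exponential). For $\lambda\in F_1\mathfrak g_0$, we set
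$$\exp(\lambda):=\mathbf 1+\sum_G\frac{\ell_G}{|G|!}\,G(\lambda),$$
where $G$ runs over the isomorphism classes of connected graphs and every vertex is labelled by $\lambda$.

We reserve the notation $e^\lambda:=\sum_{n\geqslant 0}\lambda^{*n}/n!$ for the exponential of $(A,*)$.

**Lemma 2.4.** *For $\lambda\in F_1\mathfrak g_0$, we have $e^\lambda=E(\exp(\lambda))$. In particular, $\pi(e^\lambda)=\exp(\lambda)$.*

*Proof.* By (2), the power $\lambda^{*n}$ is the sum of the $G(\lambda)$ over $G\in\mathrm{Gra}(\{1\},\dots,\{n\})$. Let $c_n\in F_n\mathfrak g_0$ be the contribution of the connected graphs, so that $\exp(\lambda)=\mathbf 1+\sum_{n\geqslant1}c_n/n!$.

A graph in $\mathrm{Gra}(\{1\},\dots,\{n\})$ amounts to a partition of $[n]$ together with, on each block, a connected graph whose edges go from larger to smaller integers. So a partition with blocks of sizes $n_1,\dots,n_r$ contributes $c_{n_1}\cdots c_{n_r}$ to $\lambda^{*n}$. There are $n!/(n_1!\cdots n_r!)$ ordered partitions with these sizes, and $r!$ ways to order $r$ blocks. Hence
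$$e^\lambda=\sum_{r\geqslant0}\frac1{r!}\sum_{n_1,\dots,n_r\geqslant1}\frac{c_{n_1}}{n_1!}\cdots\frac{c_{n_r}}{n_r!}=E(\exp(\lambda)).\qquad\square$$

This count is the classical exponential formula [Sta99, Section 5.1].

The Baker–Campbell–Hausdorff theorem [BF12] states that $\mathrm{BCH}(X,Y):=\log(e^Xe^Y)\in\mathbb Q\langle\!\langle X,Y\rangle\!\rangle$ is a series of iterated commutators. It defines the *gauge group* $\Gamma:=(F_1\mathfrak g_0,\mathrm{BCH},0)$, which is complete for the filtration by the $F_n\mathfrak g_0$.

**Theorem 2.5.** *The triple $\mathfrak G:=(\mathbf 1+F_1\mathfrak g_0,\circledcirc,\mathbf 1)$, filtered by the $\mathbf 1+F_n\mathfrak g_0$, is a complete group. The map $\exp\colon\Gamma\to\mathfrak G$ is bijective. It and its inverse $\log$ are filtered group isomorphisms and homeomorphisms.*

*Proof.* Write $\exp(\lambda)=\mathbf 1+\lambda+\rho(\lambda)$, where $\rho$ involves only graphs with at least two vertices. By multilinearity, $\lambda-\mu\in F_n\mathfrak g$ implies $\rho(\lambda)-\rho(\mu)\in F_{n+1}\mathfrak g$. So, for $x\in F_1\mathfrak g_0$, the map $\lambda\mapsto x-\rho(\lambda)$ is a contraction of the complete space $F_1\mathfrak g_0$ and has a unique fixed point. Thus $\exp$ is bijective. The same estimate shows that $\lambda-\mu\in F_n\mathfrak g$ if and only if $\exp(\lambda)-\exp(\mu)\in F_n\mathfrak g$. As $\exp(0)=\mathbf 1$, the map $\exp$ is a homeomorphism which identifies the two filtrations.

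By Proposition 1.5, we have $e^\lambda*e^\mu=e^{\mathrm{BCH}(\lambda,\mu)}$, where $\mathrm{BCH}(\lambda,\mu)$ is computed with the bracket of $\mathfrak g$. Lemmas 2.2 and 2.4 now give
$$\exp(\lambda)\circledcirc\exp(\mu)=\pi\big(e^\lambda*e^\mu\big)=\pi\big(e^{\mathrm{BCH}(\lambda,\mu)}\big)=\exp\big(\mathrm{BCH}(\lambda,\mu)\big).$$
So $\circledcirc$ is the group law of $\Gamma$ transported along $\exp$, which proves all the assertions. $\square$

### 2.3. The gauge action

A *Maurer–Cartan element* is an element $\bar\alpha\in\mathfrak g_{-1}$ such that $d\bar\alpha+\bar\alpha\star\bar\alpha=0$. The usual gauge action of $\lambda\in F_1\mathfrak g_0$ is
$$\lambda.\bar\alpha:=e^{\mathrm{ad}_\lambda}(\bar\alpha)-\frac{e^{\mathrm{ad}_\lambda}-\mathrm{id}}{\mathrm{ad}_\lambda}(d\lambda)\in\mathfrak g_{-1}.$$

The *differential extension* $\mathfrak g^+$ of [CV25, Section 2.3] is the universal complete dg Lie-graph algebra which receives a morphism from $\mathfrak g$ and has an element $\delta$ of degree $-1$ with $d=[\delta,-]$ and $d\delta=0$. We denote elements of $\mathfrak g$ and their images in $\mathfrak g^+$ by the same letters.

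**Theorem 2.6.** *The group $\mathfrak G$ acts on the Maurer–Cartan elements by $\exp(\lambda)\cdot\bar\alpha:=\lambda.\bar\alpha$. In $\mathfrak g$, we have*
$$\begin{aligned}
\lambda.\bar\alpha&=\exp(\lambda)\overset{\bar\alpha}{\bowtie}\exp(-\lambda)-\big(\exp(\lambda);d\exp(\lambda)\big)\circledcirc\exp(-\lambda)\\
&=\exp(\lambda)\overset{\bar\alpha}{\bowtie}\exp(-\lambda)+\exp(\lambda)\circledcirc\big(\exp(-\lambda);d\exp(-\lambda)\big).
\end{aligned}$$
*In $\mathfrak g^+$, with $\alpha:=\delta+\bar\alpha$ and $\lambda.\alpha:=\delta+\lambda.\bar\alpha$, we have*
$$\lambda.\alpha=\exp(\lambda)\overset{\alpha}{\bowtie}\exp(-\lambda).$$

*Proof.* Let $P$ and $Q$ be the left and right $*$-multiplications by $\lambda$. They commute and raise the filtration, so $\mathbb Q[[P,Q]]$ acts on $A$. Since $\mathrm{ad}_\lambda=P-Q$, we have
$$e^\lambda*u*e^{-\lambda}=e^{P-Q}(u)=e^{\mathrm{ad}_\lambda}(u)\qquad\text{for all }u\in\mathfrak g.\tag{3}$$
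The Leibniz rule gives $d(\lambda^{*n})=\sum_{i+j=n-1}P^iQ^j(d\lambda)$, and so
$$d(e^\lambda)*e^{-\lambda}=e^{-Q}\,\frac{e^P-e^Q}{P-Q}(d\lambda)=\frac{e^{\mathrm{ad}_\lambda}-\mathrm{id}}{\mathrm{ad}_\lambda}(d\lambda).$$
Using also $d(e^\lambda*e^{-\lambda})=0$, we get
$$\lambda.\bar\alpha=e^\lambda*\bar\alpha*e^{-\lambda}-d(e^\lambda)*e^{-\lambda}=e^\lambda*\bar\alpha*e^{-\lambda}+e^\lambda*d(e^{-\lambda}).\tag{4}$$

Formula (4) says that the operator $d+(\lambda.\bar\alpha)*(-)$ on $A$ is the conjugate of $d+\bar\alpha*(-)$ by left multiplication by $e^\lambda$, so it defines a group action. The square of $d+\bar\alpha*(-)$ is left multiplication by $d\bar\alpha+\bar\alpha\star\bar\alpha$, since $\bar\alpha\bar\alpha=0$ for degree reasons. The action therefore preserves Maurer–Cartan elements.

As $d$ is also a derivation of the commutative product, Lemma 2.4 gives
$$d(e^{\pm\lambda})=\big(d\exp(\pm\lambda)\big)\,E(\exp(\pm\lambda)).$$
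Applying $\pi$ to (4) and using Lemma 2.2 yields the two formulas in $\mathfrak g$.

Applying $\pi$ to (3) yields $e^{\mathrm{ad}_\lambda}(u)=\exp(\lambda)\overset{u}{\bowtie}\exp(-\lambda)$. This holds for every element $u$ of every complete Lie-graph algebra, and in particular for $\alpha\in\mathfrak g^+$. There $\mathrm{ad}_\lambda(\delta)=-d\lambda$, so $e^{\mathrm{ad}_\lambda}(\alpha)=\delta+\lambda.\bar\alpha$, which proves the last formula. $\square$

## Appendix A. Closed formulas for the logarithm and the inverse

For a graph $G$, let $s_k(G)$ be the number of surjections $f$ from its vertex set onto $[k]$ such that $f(j)>f(i)$ for every edge $j\to i$. We set
$$\omega(G):=\sum_{k=1}^{|G|}\frac{(-1)^{k-1}}{k}\,s_k(G).$$
This is the linear coefficient of the strict order polynomial of $G$. For rooted trees, these numbers go back to [WZ03, Mur06]. For directed graphs, coefficients of this kind occur in the Magnus expansion of quantum field theory [GK+26].

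**Proposition A.1.** *For $x\in F_1\mathfrak g_0$, we have*
$$\log(\mathbf 1+x)=\sum_G\frac{\omega(G)}{|\mathrm{Aut}(G)|}\,G(x),\qquad(\mathbf 1+x)^{-1}=\mathbf 1+\sum_G\frac{(-1)^{|G|}}{|\mathrm{Aut}(G)|}\,G(x),$$
*where $G$ runs over the isomorphism classes of connected graphs.*

*Proof.* Let $\lambda=\log(\mathbf 1+x)$, so that $e^\lambda=E(\mathbf 1+x)$ by Lemma 2.4. There are $n!/(n_1!\cdots n_k!)$ maps $[n]\to[k]$ with fibres of sizes $n_1,\dots,n_k$, so (2) gives
$$(e^\lambda-\mathbf 1)^{*k}=\sum_{n\geqslant1}\frac1{n!}\sum_{G\text{ on }[n]}s_k(G)\,G(x).$$
We insert this into $\lambda=\sum_{k\geqslant1}\frac{(-1)^{k-1}}k(e^\lambda-\mathbf 1)^{*k}$ and apply $\pi$. Each isomorphism class has $n!/|\mathrm{Aut}(G)|$ representatives on $[n]$, and the first formula follows.

Now let $N=\sum_{n\geqslant0}\frac{(-1)^n}{n!}\sum_{G\text{ on }[n]}G(x)$. Lemma 1.4 gives in the same way
$$N*E(\mathbf 1+x)=\sum_{n\geqslant0}\frac1{n!}\sum_{G\text{ on }[n]}\ \sum_T(-1)^{n-|T|}\,G(x),$$
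where $T$ runs over the sets of vertices of $G$ with no incoming edge. When $n\geqslant 1$, the graph $G$ has at least one such vertex, so the sum over $T$ vanishes; this cancellation is the one used in [CV25, Section 2.1]. Hence $N=e^{-\lambda}$, and $\pi(N)=\exp(-\lambda)=(\mathbf 1+x)^{-1}$. $\square$

For the six connected graphs with at most three vertices, the first formula gives the coefficients $1,-\frac12,\frac1{12},\frac1{12},\frac13,\frac13$, in agreement with [CV25, Section 2.2].
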